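\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{qst}{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}

\title{On finitely generated and on simple primitive axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Axial algebras of Jordan type $\eta$ are generated by idempotents, called axes, which obey the Peirce multiplication rules with $\frac12$ replaced by $\eta$. The standard examples are Jordan algebras and factors of Matsuo algebras. It is known that three primitive axes generate an algebra of dimension at most $9$, and four an algebra of dimension at most $81$. We prove that for every $n$ the dimension of an algebra generated by $n$ primitive axes is bounded by a function of $n$ alone.

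It was conjectured that every connected primitive algebra of Jordan type is a Jordan algebra or a factor of a Matsuo algebra. We give a $4$-generated counterexample over every field of characteristic not two. We then prove that the conjecture does hold for simple algebras over algebraically closed fields of characteristic not two or three, and we find the additional family that appears in characteristic three.
\end{abstract}

{\bf keywords:} axial algebra, Jordan algebra, Matsuo algebra, 3-transposition group, solid subalgebra

\section{Introduction}

Axial algebras are commutative nonassociative algebras generated by idempotents whose eigenspaces multiply according to prescribed fusion rules. Hall, Rehren, and Shpectorov \cite{HRS2015} defined them as a generalization of Ivanov's Majorana algebras \cite{Iv09}, which are modelled on the Griess algebra of the Monster.

This paper concerns primitive axial algebras of Jordan type $\eta$. Here each generating axis has eigenvalues in $\{1,0,\eta\}$, a 1-dimensional 1-eigenspace, and the fusion rules of a Peirce decomposition. For $\eta\neq\frac12$ these algebras are factors of Matsuo algebras of 3-transposition groups, and the finitely generated ones are finite-dimensional \cite{HRS,HSS1}. The case $\eta=\frac12$ also contains all Jordan algebras generated by primitive idempotents, and there finite dimension was established only for few generators. The bound is $3$ for two axes \cite{HRS}. Gorshkov and Staroletov \cite{GS} obtained the bound $9$ for three axes, and De Medts, Rowen, and Segev \cite{DRS} obtained $81$ for four. To our knowledge, it was open whether five axes always generate a finite-dimensional algebra. Our main result covers any number of axes.

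\begin{theorem}\label{thm:1}
For every positive integer $n$ there is an integer $d(n)$ with the following property. If $\F$ is a field of characteristic not two, $\eta\in\F\setminus\{0,1\}$, and $A$ is an axial $\F$-algebra of Jordan type $\eta$ generated by $n$ primitive axes, then $\dim A\leq d(n)$.
\end{theorem}

It was also shown in \cite{GS} that for $\eta=\frac12$ three primitive axes generate a Jordan algebra. This led to the question \cite[Question~1]{GS} whether every primitive axial algebra of Jordan type is a Jordan algebra or a factor of a Matsuo algebra. For connected algebras a positive answer is Conjecture~4.3 of McInroy and Shpectorov \cite{MS}; see \cite{GSh} for a recent account of the subject. The conjecture fails for the smallest possible number of generators.

\begin{theorem}\label{thm:2}
Over every field of characteristic not two there is an $18$-dimensional axial algebra of Jordan type half, generated by four primitive axes with connected projection graph, which is neither a Jordan algebra nor a factor of a Matsuo algebra. This remains so after any extension of the field.
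\end{theorem}

The examples belong to a family of algebras $\M(\Phi,t)$, where $\Phi$ is a simply laced root system and $t\in\F$; see Section~\ref{sec:4}. They have a non-zero radical $A^\perp$ of the Frobenius form. Our last result says that over an algebraically closed field of characteristic other than three, the radical is the only obstruction. No finiteness assumption is made.

\begin{theorem}\label{thm:3}
Let $A$ be a primitive axial algebra of Jordan type half over an algebraically closed field $\F$ with $\ch\F\neq2$. Then $A/A^\perp$ is a direct sum of simple ideals, and for each of these ideals one of the following holds.
\begin{enumerate}[(i)]
\item It is a Jordan algebra.
\item It is a factor of a Matsuo algebra.
\item $\ch\F=3$ and it is a factor of $\M(\Phi,0)$ for an irreducible simply laced root system $\Phi$, possibly infinite.
\end{enumerate}
\end{theorem}

\begin{rem}
Alternative $(iii)$ cannot be omitted; see Remark~\ref{r:char3}.
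\end{rem}

The closest earlier work, and our starting point, is the theory of solid subalgebras. It was introduced by Gorshkov, Shpectorov, and Staroletov \cite{GSS} and extended to all characteristics other than two by Desmet \cite{D1}. It shows that each pair of axes behaves either as in a Jordan algebra or as in a Matsuo algebra. We pass from pairs to the whole algebra by partitioning the axes into components, on which the Miyamoto involutions act as 3-transpositions. Theorem~\ref{thm:1} then follows from two deep finiteness theorems, one of Cuypers and Hall \cite{CH} and one on extremal elements of Lie algebras \cite{CSUW,ZK}. Our proof gives no formula for $d(n)$, so we leave the following open.

\begin{qst}
What is the least possible value of $d(n)$? It is noted in \cite{DRS} that $d(5)\geq3^{12}$.
\end{qst}

Section~\ref{sec:2} collects definitions and the results that we quote. Theorem~\ref{thm:1} is proved in Section~\ref{sec:3}. In Section~\ref{sec:4} we construct the algebras $\M(\Phi,t)$ and deduce Theorem~\ref{thm:2}. Section~\ref{sec:5} contains the proof of Theorem~\ref{thm:3}.

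\section{Preliminaries}\label{sec:2}

All fields have characteristic not two. For an element $a$ of a commutative algebra $A$, we write $ad_a$ for multiplication by $a$ and $A_\lambda(a)$ for its $\lambda$-eigenspace.

\subsection{Axes and the Frobenius form}

\begin{defi}
A non-zero idempotent $a\in A$ is a primitive axis of Jordan type $\eta$ if $A=A_1\oplus A_0\oplus A_\eta$, where $A_\lambda=A_\lambda(a)$, and
$$A_1=\F a,\qquad A_0A_0\subseteq A_0,\qquad A_0A_\eta\subseteq A_\eta,\qquad A_\eta A_\eta\subseteq A_0+A_1.$$
An algebra generated by such idempotents is a primitive axial algebra of Jordan type $\eta$.
\end{defi}

From now on $A$ is such an algebra, ``axis'' means ``primitive axis'', and $\eta=\frac12$ unless we say otherwise. The \emph{Miyamoto involution} $\tau_a$ is the automorphism that negates $A_{1/2}(a)$ and fixes $A_0(a)+A_1(a)$ pointwise. By the Seress Lemma \cite[Lemma~4.3]{HRS}, $ad_a$ commutes with $ad_y$ for $y\in A_0(a)+A_1(a)$.

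By \cite[Theorem~4.1]{HSS2}, applied to the set of all axes, $A$ has a unique symmetric bilinear form with $(xy,z)=(x,yz)$ and $(a,a)=1$ for every axis $a$. This \emph{Frobenius form} is invariant under $\Aut(A)$, and $(a,x)a$ is the projection of $x$ on $A_1(a)$. Its radical $A^\perp$ is an ideal. The \emph{projection graph} joins two generating axes $a$ and $b$ if $(a,b)\neq0$. Comparing eigenvalues, we get
\begin{equation}\label{e:tau}
x^{\tau_a}=x-4ax+4(a,x)a=x-8ax+8a(ax).
\end{equation}

A set of axes is \emph{closed} if it contains $a^{\tau_b}$ whenever it contains $a$ and $b$. By \eqref{e:tau}, a closed set spans a subalgebra. In particular, if a set $Y$ of axes generates $A$ and $G=\langle\tau_y\mid y\in Y\rangle$, then $Y^G$ spans $A$.

If $ab=0$ then $\tau_a$ and $\tau_b$ commute. If $(a,b)=\frac14$ then we put
$$a*b=a+b-4ab=a^{\tau_b}=b^{\tau_a}.$$
In this case $\tau_{a*b}=\tau_b\tau_a\tau_b=\tau_a\tau_b\tau_a$, so $(\tau_a\tau_b)^3=1$.

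\subsection{Matsuo algebras}

A \emph{3-transposition group} $(G,D)$ is a group generated by a normal set $D$ of involutions such that $|de|\leq3$ for all $d,e\in D$. The \emph{Matsuo algebra} $M_\eta(G,D)$ has basis $D$. The product of $d$ and $e$ in it is $d$, $0$, or $\frac\eta2(d+e-d^e)$ according as $|de|$ is $1$, $2$, or $3$.

\begin{prop}[\cite{CH}]\label{p:CH}
Every 3-transposition group is locally finite.
\end{prop}

\begin{lem}\label{l:matsuo}
\begin{enumerate}[(i)]
\item A factor of $M_{1/2}(G,D)$ is spanned by a set of axes in which distinct elements $a,b$ satisfy $(a,b)\in\{0,\frac14\}$.
\item Let $A$ be simple with $\dim A>1$. Suppose that $A$ is spanned by a closed set $E$ of axes in which distinct elements $a,b$ satisfy $ab=0$ or $(a,b)=\frac14$. Then $A$ is a factor of a Matsuo algebra.
\end{enumerate}
\end{lem}
\begin{proof}
For $(i)$, take the non-zero images of the elements of $D$. For distinct $d,e\in D$, the projection of $e$ on the 1-eigenspace of $d$ is $0$ or $\frac14d$, and this passes to factors.

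For $(ii)$, let $a\in E$. Since $\F a$ is not an ideal, there is $c\in E\setminus\{a\}$ with $(a,c)=\frac14$. Then $c^{\tau_a}=a^{\tau_c}\neq c$. If $b\in E$ and $\tau_b=\tau_a$, then $\tau_b$ moves $c$, so $(b,c)=\frac14$ and $b^{\tau_c}=c^{\tau_b}=a^{\tau_c}$. Thus $a\mapsto\tau_a$ is a bijection from $E$ to a set $D$ of 3-transpositions. Its inverse extends to a homomorphism of $M_{1/2}(\langle D\rangle,D)$ onto $A$.
\end{proof}

\subsection{Jordan algebras}

In this subsection $\F$ is algebraically closed, and our reference is \cite{Ja68}. For a quadratic space $(C,q)$ we write $q(u,v)$ for the symmetric bilinear form with $q(u,u)=q(u)$. A \emph{unit vector} is a vector with $q(u)=1$. If $q$ is non-degenerate and $\dim C\geq2$, then the unit vectors span $C$ and form an irreducible variety.

A finite-dimensional Jordan algebra without non-zero nil ideals is unital. Apart from $\F$, the finite-dimensional simple Jordan algebras are the following.
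\begin{itemize}
\item The spin factors $\F1\oplus C$, where $(C,q)$ is non-degenerate, $\dim C\geq2$, and $uv=q(u,v)1$. The primitive idempotents are $[u]=\frac12(1+u)$ for unit vectors $u$.
\item The algebras $H_n(C)$ of Hermitian matrices, where $n\geq3$ and $C$ is a composition algebra of dimension $1$, $2$, or $4$, or $n=3$ and $\dim C=8$. The primitive idempotents of $H_n(\F)$ are $[u]=uu'$ for unit column vectors $u$, where $'$ denotes the transpose.
\end{itemize}
In all cases the primitive idempotents form an irreducible variety.

For a unit vector $u$ of a composition algebra $C$ and $i\neq j$, put
$$p_{ij}(u)=\tfrac12(E_{ii}+E_{jj}-uE_{ij}-\bar uE_{ji})\in H_n(C).$$
For fixed $i,j$ these are the primitive idempotents of a copy of $\F1\oplus C$. For distinct indices, matrix multiplication gives
\begin{equation}\label{e:p}
p_{ij}(u)\circ p_{jk}(v)=\tfrac14\big(p_{ij}(u)+p_{jk}(v)-p_{ik}(uv)\big),\qquad p_{ij}(u)\circ p_{kl}(v)=0.
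\end{equation}
The trace form takes the values $\frac14$ and $0$ on these two pairs, and the value $\frac12(1+q(u,v))$ on the pair $p_{ij}(u)$, $p_{ij}(v)$.

\subsection{Solid subalgebras}

We keep $\F$ algebraically closed and put $D_{a,b}(x)=a(bx)-b(ax)$.

\begin{prop}[{Desmet \cite[Theorems 1.1--1.3, Section~3, and Lemma~4.1]{D1}}]\label{p:solid}
\leavevmode
\begin{enumerate}[(i)]
\item Let $a,b$ be axes of $A$ with $(a,b)\neq\frac14$, and let $B$ be the subalgebra that they generate. Then $D_{a,b}$ is a derivation of $A$. Every idempotent of $B$ other than $0$ and the identity of $B$ (if there is one) is an axis of $A$.
\item If $A$ is spanned by a set $E$ of axes and $D_{a,b}$ is a derivation for all $a,b\in E$, then $A$ is a Jordan algebra.
\end{enumerate}
\end{prop}

Suppose that $\alpha=(a,b)\neq\frac14$. Write $b=\alpha a+b_0+v$ with $b_0\in A_0(a)$ and $v\in A_{1/2}(a)$, and put $\lambda=\alpha(1-\alpha)$. The \emph{curve} of the pair $(a,b)$ is
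$$z(s)=z_{a,b}(s)=\frac{a+sv+\alpha s^2b_0}{1+\lambda s^2},\qquad s\in\F,\quad 1+\lambda s^2\neq0.$$

\begin{lem}\label{l:curve}
\begin{enumerate}[(i)]
\item Every $z(s)$ is an axis of $A$, and $z(s)^{\tau_a}=z(-s)$.
\item If $\alpha\neq0$ then $b=z(1/\alpha)$. If $\alpha=0$ then $a^{\tau_b}=z(-2)$.
\item Every point of the curve has the form $a^{\tau_{z(s)}}$.
\item The derivative of $s\mapsto x^{\tau_a\tau_{z(s)}}$ at $s=0$ is $-8D_{a,b}(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $v=2(ab-\alpha a)$ and $(ab)^2=\frac\alpha4(a+b+2ab)$ by \cite[Table~1]{GS}. This gives $v^2=\lambda a+\alpha b_0$. Now $b^2=b$ yields $vb_0=\frac{1-\alpha}2v$ and $b_0^2=(1-\alpha)b_0$. It follows that $z(s)$ is a non-zero idempotent. If it is the identity of $B$, then $az(s)=a$, so $sv=0$ and $z(s)=a$. Thus $(i)$ follows from Proposition~\ref{p:solid}. Claim $(ii)$ is a substitution.

By \eqref{e:tau}, $a^{\tau_{z(s)}}=z\big(2s/(1-\lambda s^2)\big)$ if $1\pm\lambda s^2\neq0$. Given $s_0$ with $1+\lambda s_0^2\neq0$, choose $s$ with $s_0(1-\lambda s^2)=2s$. If $1-\lambda s^2=0$ then $s=0$, and if $1+\lambda s^2=0$ then $s=s_0$. Both are impossible, so $(iii)$ holds.

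By \eqref{e:tau}, the derivative of $\tau_{z(s)}$ at $0$ is $8(ad_a\,ad_v+ad_v\,ad_a-ad_v)$. By the Seress Lemma, $D_{a,b}=D_{a,v}$. Claim $(iv)$ follows on taking $x$ in each eigenspace of $a$ in turn.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

Until the last subsection, $\F$ is algebraically closed.

\subsection{Components}

\begin{defi}
A set $X$ of axes is saturated if it spans $A$, is closed, and contains the curve $z_{a,b}$ for all $a,b\in X$ with $(a,b)\neq\frac14$. For such $X$, let $N$ be the group generated by all the automorphisms $\tau_a\tau_{z_{a,b}(s)}$. The orbits of $N$ on $X$ are called components.
\end{defi}

The set of all axes is saturated by Lemma~\ref{l:curve}. Fix a saturated set $X$ and put $T=\langle\tau_a\mid a\in X\rangle$. Then $N$ is normal in $T$, so $T$ permutes the components. For a component $Z$, put $N_Z=\langle\tau_a\tau_b\mid a,b\in Z\rangle$. We call a function on $A\times A$ polynomial if its restriction to each finite-dimensional subspace is polynomial.

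\begin{lem}\label{l:comp}
Let $Z$ and $W$ be components.
\begin{enumerate}[(i)]
\item $Z$ is closed, $N_Z$ is a normal subgroup of $N$, and these subgroups generate $N$.
\item Let $a\in Z$ and $b\in X$ with $(a,b)\neq\frac14$. Then $a^{\tau_b}\in Z$. If also $(a,b)\neq0$, then $b\in Z$.
\item The group $T/N$ is locally finite.
\item If a product of polynomial functions vanishes on $Z\times W$, then so does one of the factors.
\end{enumerate}
\end{lem}
\begin{proof}
If $b=a^n$ with $n\in N$, then $\tau_a\tau_b=\tau_an^{-1}\tau_an\in N$. Hence $N_Z\leq N$ and $a^{\tau_b}=a^{\tau_a\tau_b}$ lies in the component of $a$. Normality is clear. By Lemma~\ref{l:curve}$(iii)$, the curve $z_{a,b}$ lies in the component of $a$. So each generator of $N$ lies in some $N_Z$, and $(ii)$ follows from Lemma~\ref{l:curve}$(ii)$.

Let $a,b\in X$. If $(a,b)=\frac14$ then $(\tau_a\tau_b)^3=1$. Otherwise $(\tau_a\tau_b)^2=\tau_a\tau_{a^{\tau_b}}\in N$ by $(i)$ and $(ii)$. Thus $T/N$ is a 3-transposition group, and $(iii)$ follows from Proposition~\ref{p:CH}.

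The inverse of $\tau_a\tau_{z(s)}$ is $\tau_a\tau_{z(-s)}$. So each element of $N$ is a value of a family
$$g(s_1,\dots,s_m)=\tau_{a_1}\tau_{z_1(s_1)}\cdots\tau_{a_m}\tau_{z_m(s_m)}$$
defined on an open subset of $\F^m$, with $g(0)=1$. By \eqref{e:tau}, for each $x\in A$ the map $s\mapsto x^{g(s)}$ is a morphism to a finite-dimensional subspace. Hence any two points of $Z\times W$ lie in the image of a morphism from an irreducible variety into $Z\times W$. This proves $(iv)$.
\end{proof}

\begin{lem}\label{l:dich}
\begin{enumerate}[(i)]
\item If $Z\neq W$, then the form is constant on $Z\times W$, with value $0$ or $\frac14$.
\item For each component $Z$, either $D_{a,b}$ is a derivation of $A$ for all $a,b\in Z$, or $(a,b)=\frac14$ for all $a,b\in Z$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{l:comp}$(ii)$, the function $(a,b)\big((a,b)-\frac14\big)$ vanishes on $Z\times W$. By Proposition~\ref{p:solid}, for all $x,y\in A$ and every linear functional $\ell$, the function
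$$\big((a,b)-\tfrac14\big)\,\ell\big(D_{a,b}(xy)-D_{a,b}(x)y-xD_{a,b}(y)\big)$$
vanishes on $Z\times Z$. Apply Lemma~\ref{l:comp}$(iv)$ to these products.
\end{proof}

The second case in $(ii)$ occurs only in characteristic three, since $(a,a)=1$.

\subsection{Local finiteness}

We call a subgroup of $GL(A)$ \emph{locally finite-dimensional} if each of its finitely generated subgroups spans a finite-dimensional subspace of $\End(A)$. We need the following theorem, which rests on the work of Zel'manov and Kostrikin \cite{ZK}.

\begin{prop}[{\cite[Theorem~4.1]{CSUW}}]\label{p:extremal}
Let $L$ be a Lie algebra over a field of characteristic not two. If $L$ is generated by finitely many elements $x$ with $[x,[x,L]]\subseteq\F x$, then $\dim L<\infty$.
\end{prop}

\begin{lem}\label{l:NZ}
For every component $Z$, the group $\langle\tau_a\mid a\in Z\rangle$ is locally finite-dimensional.
\end{lem}
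\begin{proof}
If $(a,b)=\frac14$ for all $a,b\in Z$, then this is a 3-transposition group, so it is locally finite. Otherwise $D_{x,y}$ is a derivation of $A$ for all $x,y$ in the span of $Z$. Let $S\subseteq Z$ be finite and let $B$ be the subalgebra generated by $S$. It is spanned by the smallest closed set $\bar S\subseteq Z$ containing $S$. By Proposition~\ref{p:solid}$(ii)$, $B$ is a Jordan algebra.

First we show that $\dim B<\infty$. Let $L=L_{-1}\oplus L_0\oplus L_1$ be the Tits--Kantor--Koecher Lie algebra of the unital hull of $B$ \cite[Chapter~VIII]{Ja68}. The spaces $L_{\pm1}$ consist of copies $x^\pm$ of the elements of the hull, and
$$[[x^\pm,y^\mp],w^\pm]=\big((xy)w+x(yw)-y(xw)\big)^\pm.$$
If $a\in S$ then $2a(ay)-ay\in\F a$ for all $y$ in the hull. Together with the grading, this gives $[a^\pm,[a^\pm,L]]\subseteq\F a^\pm$. So the elements $a^\pm$ with $a\in S$ generate a finite-dimensional subalgebra $L'$. Since $[[a^+,a^-],w^+]=(aw)^+$, the space $\{w\mid w^+\in L'\}$ is invariant under $ad_a$, and hence under $\tau_a$, for $a\in S$. It therefore contains $\bar S$, and $\dim B<\infty$.

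Now let $\mathfrak g\subseteq\End(A)$ be spanned by the operators $ad_a$ and $D_{a,b}$ with $a,b\in\bar S$. It is finite-dimensional. It is a Lie algebra, because each $D_{a,b}$ is a derivation of $A$ that preserves $B$.

Let $v\in B$ be the projection of $b$ on $A_{1/2}(a)$. By the fusion rules, $ad_v=U+U'$, where $U$ maps $A_0(a)\to A_{1/2}(a)\to A_1(a)\to0$ and $U'$ maps $A_1(a)\to A_{1/2}(a)\to A_0(a)\to0$. Then $D_{a,b}=D_{a,v}=\frac12(U-U')$. So $U$ and $U'$ are nilpotent elements of $\mathfrak g$ whose span contains $D_{a,b}$. As each $ad_a$ is algebraic, $\mathfrak g$ has a basis of algebraic operators.

The ordered monomials in this basis span the unital associative algebra generated by $\mathfrak g$. So this algebra is finite-dimensional. By \eqref{e:tau}, it contains $\langle\tau_a\mid a\in S\rangle$.
\end{proof}

The next proof adapts that of the Hirsch--Plotkin theorem on locally nilpotent normal subgroups.

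\begin{lem}\label{l:HP}
If two locally finite-dimensional subgroups $H$ and $K$ of $GL(A)$ normalize each other, then $HK$ is locally finite-dimensional.
\end{lem}
\begin{proof}
Let $H_0=\langle h_1,\dots,h_m\rangle\leq H$ and $K_0=\langle k_1,\dots,k_n\rangle\leq K$, with both generating sets closed under inverses. The elements $k_j^{-1}k_j^{h_i}$ lie in $H$. Together with $H_0$ they generate a subgroup $H_1\leq H$ whose span is finite-dimensional. Induction on the length of $h\in H_0$ gives $k_j^h\in k_jH_1$.

Thus the subset $\{k_j^h\mid h\in H_0,\ 1\leq j\leq n\}$ of $K$ has finite-dimensional span. The unital subalgebra $\mathcal E$ that it generates is then generated by finitely many elements of $K$, so $\dim\mathcal E<\infty$. This subalgebra contains $K_0$ and is normalized by $H_0$. Hence $\langle H_0,K_0\rangle$ lies in the finite-dimensional span of $\mathcal EH_0$.
\end{proof}

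\begin{prop}\label{p:fd}
If $A$ is generated by a finite set $Y$ of axes, then $\dim A<\infty$.
\end{prop}
\begin{proof}
Let $X$ be the set of all axes and put $G=\langle\tau_y\mid y\in Y\rangle$. By Lemmas~\ref{l:comp}$(i)$, \ref{l:NZ}, and \ref{l:HP}, every finite product of the groups $N_Z$ is locally finite-dimensional. Hence so is $N$. By Lemma~\ref{l:comp}$(iii)$, $G\cap N$ has finite index in $G$, so it is finitely generated. Therefore $G\cap N$, and then $G$, has finite-dimensional span in $\End(A)$. Since $Y^G$ spans $A$, we are done.
\end{proof}

\subsection{The uniform bound}

By Proposition~\ref{p:fd} and extension of scalars for $\eta=\frac12$, and by \cite{HRS,HSS1} for $\eta\neq\frac12$, every algebra in Theorem~\ref{thm:1} is finite-dimensional.

Suppose that there are $n$-generated algebras $A_k$ of Jordan type $\eta_k$ over fields $\F_k$ with $\dim A_k\to\infty$. Let $A_k^{(r)}$ be the span of the products of at most $r$ generators. Its dimension is bounded in terms of $n$ and $r$. If $A_k^{(2r)}=A_k^{(r)}$ then $A_k^{(r)}=A_k$. So for each $r$ we have $A_k^{(2r)}\neq A_k^{(r)}$ for almost all $k$.

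This condition is first-order, and so are the definition of an axis and the conditions $2\neq0$ and $\eta\neq0,1$. Hence in a non-principal ultraproduct of the $A_k$, the $n$ distinguished axes generate an infinite-dimensional algebra of Jordan type over the ultraproduct of the $\F_k$. This contradiction proves Theorem~\ref{thm:1}.

\section{Algebras of Jordan type half attached to root systems}\label{sec:4}

Let $\Phi$ be an irreducible simply laced root system of rank at least two, with Cartan integers $\langle\alpha,\beta\rangle$. We allow $\Phi$ to be a directed union of finite systems. Let $\F$ be any field of characteristic not two, and let $t\in\F$.

The construction below deforms the Matsuo algebra of the group $3^r{:}W(\Phi)$, where $r$ is the rank; this Matsuo algebra is the case $t=-1$. Its solid subalgebras were observed for $\Phi=A_3$ in \cite[Example~7.2]{GSS}. Desmet \cite{D2} gave a model for it and determined its automorphism group.

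\subsection{Axial properties of $\M(\Phi,t)$}

The ring $R=\F[g]/\big((g-1)(g^2-tg+1)\big)$ has basis $1,g,g^{-1}$. It has an involution with $\bar g=g^{-1}$ and a homomorphism $\omega:R\to\F$ with $\omega(g)=1$. The element $p=g+g^{-1}-t$ satisfies $xp=\omega(x)p$. Define a linear functional $\nu$ by $\nu(1)=0$ and $\nu(g^{\pm1})=1$. Let $\Gamma$ be the group of all $h\in R$ with $\omega(h)=1$ and $h\bar h=1$. It contains $g$, so it spans $R$.

The space $\M(\Phi,t)$ is the direct sum of copies of $R$, one for each pair $\pm\alpha$ of roots. We write its elements as $x_\alpha$ with $x\in R$, where $x_{-\alpha}=\bar x_\alpha$. The product and a symmetric form are given in Table~\ref{t:prod}. The rules are symmetric and unchanged when both roots are negated, so they are well defined.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
{\small$\begin{array}{|c||c|c|}
\hline
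 & x_\alpha\cdot y_\beta & (x_\alpha,y_\beta)\\ \hline\hline
\beta=\alpha & \frac12\big(\omega(y)x_\alpha+\omega(x)y_\alpha\big)-\frac14\nu(x\bar y)p_\alpha & \omega(xy)+\frac{t-2}4\nu(x\bar y)\\ \hline
\langle\alpha,\beta\rangle=-1 & \frac14\big(\omega(y)x_\alpha+\omega(x)y_\beta-(xy)_{\alpha+\beta}\big) & \frac14\omega(xy)\\ \hline
\langle\alpha,\beta\rangle=0 & 0 & 0\\ \hline
\end{array}$}
\caption{The product and the form on $\M(\Phi,t)$}\label{t:prod}
\end{center}
\end{table}

\begin{prop}\label{p:axial}
The elements $h_\alpha$ with $h\in\Gamma$ are axes spanning $\M(\Phi,t)$, and the form in Table~\ref{t:prod} is the Frobenius form. The Miyamoto involution of $1_\alpha$ is the reflection in $\alpha$, acting on the subscripts.
\end{prop}
\begin{proof}
The Weyl group acts on the subscripts by isometric automorphisms. For $h\in\Gamma$ and $\delta\in\Phi$, the map $x_\alpha\mapsto(h^{\langle\alpha,\delta\rangle}x)_\alpha$ is also an isometric automorphism, since $hp=p$. So $h_\alpha$ is the image of $a=1_\alpha$ under such an automorphism.

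Let $\sigma$ be the reflection in $\alpha$. We claim that for all $u$,
\begin{equation}\label{e:a}
au=\tfrac14(u-u^\sigma)+(a,u)a.
\end{equation}
For $u=y_\beta$ with $\langle\alpha,\beta\rangle\in\{0,-1\}$, and for $u=a$, this is read from the table. For $u=(g^{\pm1})_\alpha$ both sides equal $\frac14\big(2+t+g^{\pm1}-g^{\mp1}\big)_\alpha$. These elements span the algebra, so the claim holds.

By \eqref{e:a}, $ad_a$ is self-adjoint. The same is then true for all $h_\alpha$, and hence for all elements. So the form associates with the product.

Again by \eqref{e:a}, $ad_a$ acts as $1$ on $\F a$, as $0$ on the $\sigma$-fixed vectors orthogonal to $a$, and as $\frac12$ on the vectors negated by $\sigma$. The fusion rules follow because $\sigma$ is an automorphism and $(a,uu')=(au,u')=0$ whenever $au=0$.
\end{proof}

Suppose that $\F$ is algebraically closed and $t\neq\pm2$. Then $R\cong\F^3$ and $\Gamma=\{(1,r,r^{-1})\mid r\in\F^\times\}$. Write $a_\alpha(r)=(1,r,r^{-1})_\alpha$. Then $a_{-\alpha}(r)=a_\alpha(r^{-1})$, and
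\begin{equation}\label{e:torus}
\begin{gathered}
(a_\alpha(r),a_\alpha(s))=\tfrac14\big(2+\tfrac rs+\tfrac sr\big),\qquad a_\alpha(s)^{\tau_{a_\alpha(r)}}=a_\alpha(r^2/s),\\
a_\alpha(r)*a_\beta(s)=a_{\alpha+\beta}(rs)\quad\text{if }\langle\alpha,\beta\rangle=-1.
\end{gathered}
\end{equation}
By \eqref{e:tau}, these formulas determine the non-zero products.

\subsection{Proof of Theorem~\ref{thm:2}}

Let $A=\M(A_3,t)$, and denote the root $e_i-e_j$ by $ij$, where $1\leq i,j\leq4$. Then $\dim A=18$. The axes $1_{12}$, $1_{23}$, $1_{34}$, $g_{12}$ have connected projection graph. The subalgebra that they generate is invariant under $S_4$, so it contains all $1_{ij}$ and $g_{ij}$, and it equals $A$.

\begin{prop}\label{p:nonjordan}
For every $t$, the algebra $\M(A_3,t)$ is not Jordan.
\end{prop}
\begin{proof}
Let $K$ be the 2-dimensional space of the elements
$$k_1(p_{12}+p_{34})+k_2(p_{13}+p_{24})+k_3(p_{14}+p_{23}),\qquad k_1+k_2+k_3=0.$$
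The values of $(1_{12},p_{ij})$ are $\frac{2-t}2$ for $ij=12$, zero for $ij=34$, and $\frac{2-t}4$ for the other four pairs. Hence $K$ is orthogonal to $1_{12}$, and by symmetry to every $1_{ij}$. By \eqref{e:a}, $1_{ij}$ acts on $K$ as $\frac14(1-(i\,j))$.

The group $S_4$ acts on $K$ through a faithful action of $S_3$. Let $r_1,r_2,r_3$ be the images of $(1\,2),(1\,3),(1\,4)$. They are also the images of $(3\,4),(2\,4),(2\,3)$.

Put $x=1_{12}$, $y=1_{34}$, and $z=1_{23}$. Then $xy=0$. On $K$, both $x$ and $y$ act as $\frac14(1-r_1)$, and both $yz$ and $zx$ act as $\frac1{16}(1-r_1+r_2-r_3)$. So on $K$ we have
$$[ad_x,ad_{yz}]+[ad_y,ad_{zx}]+[ad_z,ad_{xy}]=\tfrac1{32}[r_1,r_3-r_2]=\tfrac1{16}(c-c^{-1}),$$
where $c=r_1r_3$ has order three. This is non-zero, whereas the left side vanishes in a Jordan algebra.
\end{proof}

\begin{prop}\label{p:nonmatsuo}
Let $t=2$ if $\ch\F\neq3$, and $t=0$ if $\ch\F=3$. Then $\M(A_3,t)$ is not a factor of a Matsuo algebra.
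\end{prop}
\begin{proof}
We may assume that $\F$ is algebraically closed. We use a homomorphism $e\mapsto\bar e$ of $A$ onto a simple Jordan algebra $J$, which carries the Frobenius form to the trace form. Its existence follows from \eqref{e:p}, Table~\ref{t:prod}, and \eqref{e:torus}.

For $t=2$ it is $x_{ij}\mapsto\omega(x)p_{ij}(1)$. Here $J$ is the algebra of self-adjoint operators on the non-degenerate 3-dimensional space $U=\{x\in\F^4\mid\sum x_i=0\}$; compare \cite{DR}. For $t=0$ it is
$$a_{ij}(r)\mapsto\tfrac12(E_{ii}+E_{jj}-rE_{ij}-r^{-1}E_{ji}),$$
and $J=H_4(\F\times\F)=M_4(\F)^+$. In both cases an axis of $A$ maps to an idempotent of rank one.

Every idempotent of $J$ other than $0$ and $1$ has the eigenvalue $\frac12$. So $J$, and hence $A$, is not a factor of $M_\eta(G,D)$ with $\eta\neq\frac12$. Suppose that $A$ is a factor of $M_{1/2}(G,D)$, and let $E$ be a spanning set as in Lemma~\ref{l:matsuo}$(i)$.

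Let $\ch\F\neq3$. We use the polynomial method of \cite{DGS}. For $e\in E$, the operator $\bar e$ is the projection on a unit vector $u_e\in U$, and $(e,e')=(u_e\cdot u_{e'})^2$. The cubic form
$$f_e(x)=(u_e\cdot x)\big(4(u_e\cdot x)^2-x\cdot x\big)$$
takes the value $3$ at $u_e$ and vanishes at $u_{e'}$ for $e'\neq e$. So these forms are linearly independent. Cubic forms on $U$ form a 10-dimensional space, so $|E|\leq10<18$; a contradiction.

Let $\ch\F=3$, and consider the components of the set of all axes. Any two axes $a_{ij}(r)$ and $a_{ij}(r')$ have form values outside $\{0,\frac14\}$ with a suitable third axis $a_{ij}(r'')$. By Lemma~\ref{l:comp}$(ii)$, they all lie in one component $Z_{ij}$. If $Z_{ij}=Z_{ik}$ for some distinct $i,j,k$, then all six components coincide by symmetry. Since $(1_{12},1_{34})=0$, Lemma~\ref{l:dich}$(ii)$ and Proposition~\ref{p:solid}$(ii)$ would then make $A$ Jordan. So $Z_{ij}\neq Z_{ik}$.

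Take $e\in E$. After renumbering, $e\notin Z_{ij}$ for all $i\in\{1,2\}$ and $j\in\{3,4\}$. For these $i,j$, Lemma~\ref{l:dich}$(i)$ shows that
$$(e,a_{ij}(r))=\tfrac12(\bar e_{ii}+\bar e_{jj}-r\bar e_{ji}-r^{-1}\bar e_{ij})$$
is a constant in $\{0,\frac14\}$. Hence $\bar e$ is block diagonal. Having rank one, it lies in one block, say the first. Then $\bar e_{11},\bar e_{22}\in\{0,\frac12\}$ and their sum is $1$, so both equal $\frac12$. Thus $\bar e$ is the image of some $a_{12}(r)$.

So every element of $E$ has the same image as some $a_{ij}(r)$. In characteristic three, $\frac14(2+\frac rs+\frac sr)\in\{0,\frac14\}$ only if $r=\pm s$. Hence $E$ has at most $12$ images, and they cannot span $M_4(\F)$; a contradiction.
\end{proof}

The construction commutes with field extensions, so Theorem~\ref{thm:2} follows.

\section{Proof of Theorem~\ref{thm:3}}\label{sec:5}

Throughout this section $\F$ is algebraically closed, $A^\perp=0$, and $X$ is a saturated set of axes. Denote by $V_Z$ the span of a component $Z$; it is a subalgebra. We call two distinct components \emph{adjacent} or \emph{orthogonal} according as the value in Lemma~\ref{l:dich}$(i)$ is $\frac14$ or $0$.

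\subsection{The graph of components}

\begin{lem}\label{l:VZ}
Each $V_Z$ is a simple Jordan algebra on which the form is non-degenerate. If $Z$ and $W$ are orthogonal, then $V_ZV_W=0$.
\end{lem}
\begin{proof}
Suppose that $(a,b)=\frac14$ for all $a,b\in Z$. By Lemma~\ref{l:dich}$(i)$, $a-b\in A^\perp$, so $|Z|=1$. In all other cases $V_Z$ is Jordan by Lemma~\ref{l:dich}$(ii)$ and Proposition~\ref{p:solid}$(ii)$.

We shall use the identity $2a(ax)-ax=(a,x)a$. It shows that an ideal containing $x$ contains every axis $a$ with $(a,x)\neq0$.

Let $x=\sum c_ia_i$, with $a_i\in Z$, be orthogonal to $V_Z$. The $a_i$ generate a finite-dimensional Jordan algebra $B$. Every non-zero ideal of $B/B^\perp$ contains an axis, so $B/B^\perp$ is unital. If $e\in B$ represents its identity, then $(e,a_i)=(ea_i,a_i)=1$. Hence $\sum c_i=(e,x)=0$. By Lemma~\ref{l:dich}$(i)$, $x$ is orthogonal to all other components as well, so $x=0$.

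Now a non-zero ideal of $V_Z$ contains some $a\in Z$. For every $b\in Z$, Lemma~\ref{l:comp}$(iv)$ gives $c\in Z$ with $(a,c)(b,c)\neq0$. So the ideal contains $c$ and $b$, and $V_Z$ is simple.

Let $a\in Z$ and $b\in W$, where $Z$ and $W$ are orthogonal. By Lemma~\ref{l:comp}$(ii)$, $4ab=a-a^{\tau_b}\in V_Z$. Similarly $ab\in V_W$. So $ab$ lies in the radical of the form on $V_Z$, and $ab=0$.
\end{proof}

Let $\Pi$ be the graph of components. If $Z$ and $W$ are adjacent, then $Z^{\tau_b}=W^{\tau_a}$ for all $a\in Z$ and $b\in W$. We denote this component by $Z*W$. It is adjacent to both $Z$ and $W$, and we call $\{Z,W,Z*W\}$ a \emph{line}. The involution of an axis in one member of a line interchanges the other two.

By Lemma~\ref{l:VZ}, the connected parts of $\Pi$ span mutually orthogonal ideals, and $A$ is their direct sum. The argument with ideals in that lemma shows that each summand is simple. So we may assume that $\Pi$ is connected. Then all components are conjugate under $T$.

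If there is only one component, then $A$ is Jordan. If there are several and they are single points, then $A$ is a factor of a Matsuo algebra by Lemma~\ref{l:matsuo}$(ii)$. It remains to consider several components, each with more than one point.

\subsection{Composition of quadratic forms}

The operation $*$ on a line is analogous to the passage from groups with triality to Moufang loops \cite{Doro}. Here it leads to a composition of quadratic forms.

\begin{prop}\label{p:hurwitz}
Let $\{Z,W,Y\}$ be a line with $|Z|>1$. Then $Z$ is the set of all primitive idempotents of $V_Z$, and there is a non-degenerate quadratic space $C_Z$ of dimension $d$ such that one of the following holds:
\begin{enumerate}
\item[(S)] $V_Z$ is the spin factor $\F1\oplus C_Z$, and $d\in\{2,4,8\}$;
\item[(P)] $V_Z$ is the algebra $H_d(\F)$ of self-adjoint operators on $C_Z$, and $d\in\{4,8\}$.
\end{enumerate}
Moreover, there is a bilinear map $m:C_Z\times C_W\to C_Y$ such that $q(m(u,v))=q(u)q(v)$, and $[u]*[v]=[m(u,v)]$ for unit vectors $u,v$.
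\end{prop}
\begin{proof}
Put $V=V_Z$ and assume first that $\dim V<\infty$. Let $P$ be the irreducible variety of primitive idempotents of $V$, and let $c\in P$. The tangent space of $P$ at $c$ lies in $V_{1/2}(c)$, and $D_{c,x}(c)=-\frac14x$ for $x\in V_{1/2}(c)$.

Since $|Z|>1$, the form is not constantly $\frac14$ on $Z\times Z$. So by Lemma~\ref{l:comp}$(iv)$, the vectors $D_{a,b}(c)$ with $a,b\in Z$ and $(a,b)\neq\frac14$ span all $D_{x,y}(c)$ with $x,y\in V$. By Lemma~\ref{l:curve}$(iv)$, there is a family $g(s)$ as in the proof of Lemma~\ref{l:comp} for which $s\mapsto c^{g(s)}$ is a dominant morphism to $P$. Thus every orbit of $N$ on $P$ contains a dense open set, and $Z=P$. The same families show that $N$ acts on $V$ through the identity component $\Aut(V)^\circ$.

Choose $b,b'\in W$ with $bb'=0$, and put $h=\tau_b\tau_{b'}\in N$. Then $h^2=1$. No $a\in Z$ is fixed by $h$, since $a*b=a*b'$ implies $b=b'$. Suppose that $V=H_n(C)$ with $n\geq3$ and $\dim C\geq2$. Then $\Aut(V)^\circ$ is $PGL_n$, $PSp_{2n}$, or $F_4$. In each case the stabilizer of the diagonal idempotents contains a maximal torus; for $F_4$ this stabilizer is $Spin_8$. The semisimple element $h$ lies in a conjugate of this torus, so it fixes a point of $P$; a contradiction. Hence $V$ is a spin factor or $H_n(\F)$ with $n\geq3$.

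Let $\omega$ denote the linear functional on each of $V_Z$, $V_W$, $V_Y$ given by the form value with its identity element. It equals $1$ on axes. The bilinear map
$$\mu(x,y)=\omega(y)x+\omega(x)y-4xy,\qquad x\in V_Z,\ y\in V_W,$$
extends $*$. For $a\in Z$ and $b\in W$, the maps $\mu(\cdot,b)$ and $\mu(a,\cdot)$ are restrictions of $\tau_b$ and $\tau_a$, so they are isomorphisms onto $V_Y$.

In the case of spin factors, it follows that $\mu(1,y)=\omega(y)1$ and $\mu(x,1)=\omega(x)1$. Here $\omega(1)=2$, and $\omega$ vanishes on $C_Z$ and $C_W$. So $[u]*[v]=\frac12\big(1+\frac12\mu(u,v)\big)$, and $m=\frac12\mu$ is as required.

In the case of $H_n(\F)$, the entries of $\mu(uu',vv')$ are forms of bidegree $(2,2)$ in $(u,v)$, and this symmetric matrix has rank one. By Gauss's lemma it equals $f\,mm'$, where $f$ is a polynomial and $m$ is a column of polynomials of a common bidegree. If $m$ had degree zero in $u$, then $\mu(\cdot,b)$ would have a 1-dimensional image. The same applies to $v$. So $m$ is bilinear and $f$ is a constant, which we absorb in $m$. Taking traces gives $q(m(u,v))=q(u)q(v)$.

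In both cases Hurwitz's theorem gives the values of $d$. In particular, $\dim V\leq36$.

It remains to prove that $\dim V<\infty$. Let $S\subseteq Z$ be finite and non-empty, and let $b\in W$. By Lemma~\ref{l:comp}$(iv)$, there is $c\in Z$ with $(c,a)\notin\{0,\frac14\}$ for all $a\in S$. The subalgebra $B$ generated by $S$, $c$, and $b$ is finite-dimensional by Proposition~\ref{p:fd}. The set $X\cap B$ is saturated in $B$, and each of its components lies in a component of $X$. Its image in $B/B^\perp$ is saturated too, and the components of the image are the images of the components.

In $B/B^\perp$ the set $S\cup\{c\}$ maps into one component. This component has constant form value $\frac14$ with the component of $b$. The two are distinct, since $(c,a)\neq\frac14$. By the finite-dimensional case, the Gram matrix of $S$ has rank at most $36$. The form on $V$ is non-degenerate, so $\dim V\leq36$.
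\end{proof}

\subsection{The case $d=2$}

\begin{prop}\label{p:d2}
If $d=2$, then $A$ is a factor of $\M(\Phi,0)$ for some $\Phi$. If also $\ch\F\neq3$, then $A$ is a factor of a Matsuo algebra.
\end{prop}
\begin{proof}
By a \emph{root} we mean a component $Z$ together with one of the two isotropic lines of $C_Z$. The other line gives the opposite root. Choose vectors $e_{\pm\alpha}$ on these lines with $q(e_\alpha+e_{-\alpha})=1$. Then $z_\alpha(r)=[re_\alpha+r^{-1}e_{-\alpha}]$ parametrizes $Z$, and the formulas in the first line of \eqref{e:torus} hold for $z_\alpha$.

Let $W$ be adjacent to $Z$. The only 2-dimensional composition algebra is $\F\times\F$. So by Proposition~\ref{p:hurwitz} there are unique roots $\beta$ of $W$ and $\gamma$ of $Z*W$, and a constant $c_{\alpha\beta}$, such that
\begin{equation}\label{e:c}
z_\alpha(r)*z_\beta(s)=z_\gamma(c_{\alpha\beta}rs).
\end{equation}
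It follows that for all roots $\alpha$ and $\delta$, the automorphism $\tau_{z_\delta(1)}\tau_{z_\delta(r)}$ maps $z_\alpha(s)$ to $z_\alpha(r^{\langle\alpha,\delta\rangle}s)$ for an integer $\langle\alpha,\delta\rangle$. This integer is $\pm2$ if $\alpha=\pm\delta$, is $\pm1$ for adjacent components, and is $0$ for orthogonal ones. In \eqref{e:c} we have $\langle\beta,\alpha\rangle=-1$. Applying the automorphism to \eqref{e:c}, we also get $\langle\gamma,\delta\rangle=\langle\alpha,\delta\rangle+\langle\beta,\delta\rangle$.

By Lemma~\ref{l:comp}$(iii)$, $\Pi$ is a directed union of finite connected subgraphs $\Pi_0$ closed under $*$. Let $\Phi_0$ be the set of roots of such a subgraph, where $|\Pi_0|>1$. Identify $\alpha\in\Phi_0$ with the real vector $(\langle\alpha,\delta\rangle)_{\delta\in\Phi_0}$. Distinct roots give distinct vectors, because $\langle\alpha,\delta\rangle=2$ only for $\delta=\alpha$. Then $\gamma=\alpha+\beta$ in \eqref{e:c}, and $\tau_{z_\alpha(r)}$ permutes $\Phi_0$ as the reflection $\beta\mapsto\beta-\langle\beta,\alpha\rangle\alpha$. So $\Phi_0$ is an irreducible simply laced root system. Let $\Phi$ be the union of these systems.

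Choose one axis in the component of each simple root of $\Phi_0$. Their involutions satisfy the Coxeter relations, so they generate a group $H$ that maps isomorphically onto the Weyl group. The union $S$ of the $H$-orbits of the chosen axes is closed, and it meets every member of $\Pi_0$. If $a,a'\in S$ lie in one component, then $\tau_a$ and $\tau_{a'}$ are elements of $H$ inducing the same reflection, so they are equal. Then $a*b=a'*b$ for $b$ in an adjacent component, and $a=a'$.

Thus $S$ consists of one axis $z_\alpha(\xi_\alpha)$ in each member of $\Pi_0$. The numbers $\xi_\alpha$ solve the equations
$$\xi_{-\alpha}=\xi_\alpha^{-1},\qquad \xi_{\alpha+\beta}=c_{\alpha\beta}\,\xi_\alpha\xi_\beta$$
for $\Phi_0$. So every finite part of the corresponding system for $\Phi$ is solvable. The group $\F^\times$ is divisible, hence an injective $\mathbb Z$-module, so the whole system is solvable. After rescaling the vectors $e_\alpha$, we have $c_{\alpha\beta}=1$ throughout. By \eqref{e:torus}, the map $a_\alpha(r)\mapsto z_\alpha(r)$ extends to a homomorphism of $\M(\Phi,0)$ onto $A$.

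If $\ch\F\neq3$, then the axes $z_\alpha(r)$ with $r^3=1$ span $A$ and satisfy the hypothesis of Lemma~\ref{l:matsuo}$(ii)$.
\end{proof}

\subsection{The case $d\geq4$}

In case (P), $[u]=[v]$ means only that $u=\pm v$. The unit vectors form an irreducible variety, so in an identity between polynomial functions of unit vectors this sign is constant. We use this several times.

\begin{lem}\label{l:plane}
A component outside a line is adjacent to none or exactly two of its members.
\end{lem}
\begin{proof}
Let $\{Z,Z',Z''\}$ be the line and let $W$ be the component. If $W$ is orthogonal to $Z$ and $Z'$, then its involutions fix $Z$ and $Z'$ pointwise. They then fix $Z''$ pointwise, so $W$ is orthogonal to $Z''$.

Suppose that $W$ is adjacent to all three, and take $a\in Z$, $b\in Z'$, and $c\in W$. Since $W$ is adjacent to $Z^{\tau_b}=Z''$ and to $(Z')^{\tau_a\tau_b}=Z$, all the products in
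$$c*(a*b)=c^{\tau_b\tau_a\tau_b}=((c*b)*a)*b$$
are taken between adjacent components. Fix $a$ and $c$, and write $b=[v]$. By Proposition~\ref{p:hurwitz}, the left side is $[L(v)]$ with $L$ linear, and the right side is $[Q(v)]$ with $Q$ homogeneous quadratic. So $L(v)=\pm Q(v)$ for all unit vectors $v$, with a constant sign. Replacing $v$ by $-v$ gives $L(v)=0$, although $L(v)$ is a unit vector.
\end{proof}

Next we introduce coordinates, much as in Jacobson's coordinatization theorem. Let $I$ be an index set containing $1,2,3$. Call a family of pairwise adjacent components $W_i$, $i\in I\setminus\{1\}$, a \emph{star} if $W_k$ is orthogonal to $W_i*W_j$ for all distinct $i,j,k$. For example, two adjacent components form a star.

Given a star, choose $s_i\in W_i$. The involutions $t_i=\tau_{s_i}$ satisfy
$$t_i^2=(t_it_j)^3=(t_it_jt_it_k)^2=1.$$
These are defining relations of the finitary symmetric group on $I$ in the generators $(1\,i)$; see \cite[Section~6.2]{CM}. So this group acts on $A$. The pointwise stabilizer of $\{1,2\}$ is generated by the involutions $\tau_{s_k*s_l}$ with $k,l\neq2$, and these fix $W_2$ pointwise.

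For a unit vector $u$ of $C=C_{W_2}$, we may therefore put $u_{ij}=[u]^h$, where $h$ is any finitary permutation with $1^h=i$ and $2^h=j$. These axes form a component $Z_{ij}=Z_{ji}$, with $Z_{1i}=W_i$ and $Z_{ij}=W_i*W_j$. Two such components are adjacent if they share exactly one index, and orthogonal if they share none.

By Proposition~\ref{p:hurwitz}, there is a bilinear product on $C$ that permits composition and satisfies $u_{12}*v_{23}=(uv)_{13}$. Let $s_2=[e]$. Then $\tau_{e_{ij}}$ acts as $(i\,j)$, so $[eu]=[u]=[ue]$. After changing the sign of the product if necessary, $C$ is a composition algebra with identity $e$. Since $[u]^{\tau_{[e]}}=[\bar u]$, we obtain
\begin{equation}\label{e:coord}
u_{ij}*v_{jk}=(uv)_{ik},\qquad u_{ji}=\bar u_{ij},\qquad u_{ij}\,v_{kl}=0
\end{equation}
for distinct indices. In particular, $\tau_{v_{31}}\tau_{e_{31}}\in N_{Z_{13}}$ maps $u_{12}$ to $(vu)_{12}$, and $\tau_{v_{23}}\tau_{e_{23}}\in N_{Z_{23}}$ maps $u_{12}$ to $(uv)_{12}$.

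\begin{lem}\label{l:star}
If $d\geq4$, then there is a star for which every component is one of the $Z_{ij}$. If $d=8$ then $|I|=3$.
\end{lem}
\begin{proof}
Fix a line and write it as $\{Z_{12},Z_{13},Z_{23}\}$ in the above coordinates. Let $\mathcal L$ be the set of components adjacent to $Z_{12}$ and $Z_{13}$ and orthogonal to $Z_{23}$. Take $W\in\mathcal L$. By Lemma~\ref{l:plane}, $W*Z_{13}$ is orthogonal to $Z_{12}$. An involution from $W*Z_{13}$ therefore fixes $Z_{12}$ pointwise, and it interchanges $W$ and $Z_{13}$. So $N_W$ and $N_{Z_{13}}$ induce the same group on $Z_{12}$. This group contains all left multiplications by unit vectors.

The groups $N_W$ and $N_{Z_{23}}$ commute, so left and right multiplications commute on $Z_{12}$. This means that $C$ is associative. Hence $\mathcal L$ is empty if $d=8$. If two members of $\mathcal L$ were orthogonal, then the left multiplications would commute with each other. Then $C$ would be commutative, which is false for $d\geq4$.

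So the members of $\mathcal K=\mathcal L\cup\{Z_{12},Z_{13}\}$ are pairwise adjacent. By Lemma~\ref{l:plane}, a line inside $\mathcal K$ would contain both $Z_{12}$ and $Z_{13}$. This is impossible, as $Z_{23}\notin\mathcal K$. By the same lemma, $\mathcal K$ is a star. Index it so that $W_2=Z_{12}$ and $W_3=Z_{13}$.

Let $W$ be adjacent to $Z_{12}$. By Lemma~\ref{l:plane}, either $W$ or $W*Z_{12}$ lies in $\mathcal K$. So $W$ is one of the $Z_{ij}$. By symmetry the same holds for the neighbours of every $Z_{ij}$, and the lemma follows because $\Pi$ is connected.
\end{proof}

\begin{prop}\label{p:d4}
Let $d\geq4$. Then $A$ is a Jordan algebra in case (S), and a factor of a Matsuo algebra in case (P).
\end{prop}
\begin{proof}
Use the coordinates of Lemma~\ref{l:star}. In case (S), let $H_I(C)$ be the algebra of Hermitian $I\times I$ matrices with finitely many non-zero entries. It is Jordan, because $d=4$ or $|I|=3$. The map $u_{ij}\mapsto p_{ij}(u)$ takes a spanning set of $A$ onto a spanning set of $H_I(C)$ and preserves the values of the forms. Both forms are non-degenerate, so it extends to a linear bijection. This bijection is an isomorphism on each spin factor $V_{Z_{ij}}$. By \eqref{e:p} and \eqref{e:coord}, it preserves the remaining products.

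In case (P), we have $C\cong\mathcal O\otimes\F$, where $\mathcal O$ is the Hurwitz order for $d=4$ and Coxeter's order of integral octonions for $d=8$. The units of $\mathcal O$ are closed under products and conjugation, and they form a root system of type $D_4$ or $E_8$ \cite{CS}. Let $E$ be the set of all $u_{ij}$ with $u$ a unit of $\mathcal O$.

On a single component the involutions act as reflections of this root system. Together with \eqref{e:coord}, this shows that $E$ is closed. For units $u\neq\pm v$ we have $q(u,v)\in\{0,\pm\frac12\}$. So either $u_{ij}v_{ij}=0$ or $(u_{ij},v_{ij})=q(u,v)^2=\frac14$.

Finally, let $u_1,\dots,u_d$ be simple roots. The sum of the simple roots along any path of the Dynkin diagram is a root. By induction on the length of the path from $u_k$ to $u_l$, the span of the $[u]$ contains $u_ku_l'+u_lu_k'$. So it equals $H_d(\F)$. Thus $E$ spans $A$, and Lemma~\ref{l:matsuo}$(ii)$ applies.
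\end{proof}

Propositions~\ref{p:d2} and \ref{p:d4} complete the proof of Theorem~\ref{thm:3}.

\begin{rem}\label{r:char3}
Let $\ch\F=3$. We show that the $36$-dimensional algebra $A=\M(D_4,0)$ is simple and satisfies neither $(i)$ nor $(ii)$ of Theorem~\ref{thm:3}.

The planes $\{x_\alpha\mid\omega(x)=0\}$ are non-degenerate and mutually orthogonal. Their orthogonal complement has the basis $a_\alpha(1)+a_\alpha(-1)$. The Gram matrix of this basis is twice the identity plus the adjacency matrix of the graph $K_{4,4,4}$, so its determinant is $10\cdot2^{11}\neq0$. Thus $A^\perp=0$, and $A$ is simple because $D_4$ is irreducible. It contains $\M(A_3,0)$, so it is not Jordan.

Let $X$ be the set of all axes. There are several components, and they are not points. The kernels of $\omega$ on the spaces $V_Z$ are non-degenerate and orthogonal to all other components. So in case (P) we would have $\dim A\leq30$ (for $d=4$ and $|I|=3$) or $\dim A\geq54$. By Proposition~\ref{p:d4}, we conclude that $d=2$.

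By \eqref{e:torus}, a set of axes as in Lemma~\ref{l:matsuo}$(i)$ meets a component $Z$ in at most two axes $[\pm u]$. Its orthogonal projection on $C_Z$ therefore spans at most a line, so it does not span $A$. Finally, $A$ is not a factor of $M_\eta(G,D)$ with $\eta\neq\frac12$. Indeed, such a factor has a spanning set of idempotents $e$ with $A=A_1(e)\oplus A_0(e)\oplus A_\eta(e)$, where the Frobenius form of $A$ gives $(e,e)\neq0$. The orthogonal projection on $A_1(e)$ is then a polynomial in $ad_e$. The torus acting on $A$ in Proposition~\ref{p:axial} would move some such $e$ in a connected family. But the Miyamoto involutions of any two such idempotents have a product of order at most three \cite{HRS}, and the projection of one on the 1-eigenspace of another takes only the values $0$ and $\frac\eta2\neq1$ for distinct idempotents. So the family is constant, which is a contradiction.
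\end{rem}

\end{document}
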